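\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{quest}[prop]{Question}
\newcommand*\Z{\mathbb{Z}}
\newcommand*\C{\mathbb{C}}
\newcommand*\Map{\mathrm{Map}}

\begin{document}
\title{\large{\textbf{TWISTS OF LENS SPACE BUNDLES AND\\ SOULS OF CODIMENSION TWO}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a principal circle bundle over $S^2\times S^2$ with finite fundamental group of order at least three, and let $\xi$ be a complex line bundle over $L$ with primitive first Chern class. We give a short proof that the total space of $\xi$ carries infinitely many complete metrics of nonnegative sectional curvature whose souls are pairwise non-homeomorphic. This contains a theorem of S. Ottenburger, in which the order is coprime to six. The souls are obtained from $L$ by repeating one local twist, and no classification of 5-manifolds is needed.
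\end{abstract}

\section{Introduction}
In \cite{Ot-11b} S. Ottenburger found the first open manifolds with infinitely many non-homeomorphic souls of codimension two. Earlier examples had codimension at least five \cite{B-03}, four \cite{BKS-11} and three \cite{Ot-11a}. In this work we reprove his theorem by a direct construction.

Put $B=S^2\times S^2$ and let $x,y\in H^2(B;\Z)$ be the generators coming from the two factors. For $(a,b)\neq(0,0)$ we write $L^{a,b}$ for the principal circle bundle over $B$ with first Chern class $ax+by$. Its fundamental group is $\Z/\gcd(a,b)$. After interchanging or reflecting the factors we may always assume $a\geq1$. As in \cite{Ot-11b}, a class in $H^2(L^{a,b};\Z)$ is \textit{primitive} if it generates an infinite cyclic direct summand.

\begin{thm}\label{main}
Let $a\geq1$ and $b$ be integers with $\gcd(a,b)\geq3$, and let $\xi$ be a complex line bundle over $L^{a,b}$ with primitive first Chern class. For every $n\geq0$ the total space of $\xi$ has a complete metric of nonnegative sectional curvature with soul diffeomorphic to $L^{a,b+4a^3n}$. The souls with $b+4a^3n\geq0$ are pairwise non-homeomorphic.
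\end{thm}

Theorem 1 of \cite{Ot-11b} is the case $(a,b)=(r,qr)$ with $r>1$ coprime to six. Let $L^3_r$ be the standard lens space and $T(\gamma)$ the total space of the tautological line bundle over $\C P^1$. Since $L^{r,0}=L^3_r\times S^2$, the choice $c_1(\xi)=\pm y$ gives the following extension of \cite[Theorem 2]{Ot-11b}.

\begin{thm}
For every $r\geq3$ the pairwise non-homeomorphic manifolds $L^{r,4r^3n}$, $n\geq0$, all occur as souls of $L^3_r\times T(\gamma)$.
\end{thm}

The proof rests on two propositions. We denote the disc and sphere bundles of $\xi$ by $D(\xi)$ and $S(\xi)$.

\begin{prop}\label{equiv}
For all integers $a\geq1$, $b$ and $n\geq0$ there is a smooth homotopy equivalence $f:L^{a,b+4a^3n}\to L^{a,b}$ such that
\begin{itemize}
\item[(i)] the normal invariant of $f$ is trivial, and
\item[(ii)] for each complex line bundle $\xi$ over $L^{a,b}$ the induced map
\[\hat f:(D(f^*\xi),S(f^*\xi))\to(D(\xi),S(\xi))\]
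is a simple homotopy equivalence of pairs.
\end{itemize}
\end{prop}

\begin{prop}\label{rho}
If $\gcd(a,b)\geq3$ and $L^{a,b}$ is homeomorphic to $L^{a',b'}$, then $|ab|=|a'b'|$.
\end{prop}

The simplification lies in Proposition \ref{equiv}. Its counterpart \cite[Corollary 19]{Ot-11b} comes at the end of a classification. That route passes through the computation of $\Omega_5^{Spin}(B\Z/r\times\C P^\infty)$ in \cite{Ot-11a}, Kreck's modified surgery \cite{K-99}, the description of the surgery obstruction groups of $\Z/r$ by multisignatures, Wall's realization theorem and Reidemeister torsion. It is the only proof we know of, and the recent preprint \cite{Ot-26} also relies on it. We use none of these tools. Instead we observe that a multiple of the rotation loop of a lens space is null-homotopic. This gives a local modification of $L^{a,b}$ whose normal invariant lies in a finite group, so that repeating it often enough makes the normal invariant vanish. The diffeomorphism classification and the results on pairs in \cite{Ot-11b} are not treated here.
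\\\\
The contents of the sections, and what they owe to earlier work:
\\\\
\textit{Souls of codimension two.} We deduce Theorem \ref{main} from the two propositions. The use of the $\pi$-$\pi$ theorem for disc bundles is due to I. Belegradek, S. Kwasik and R. Schultz \cite{BKS-15}, and we apply it as in \cite{Ot-11b}, where the idea of the theorem is credited to Belegradek. The metrics are standard torus quotients as in \cite{BKS-11,Ot-11a}, so the results of K. Grove and W. Ziller quoted in \cite{Ot-11b} are not required.
\\\\
\textit{Topology of the souls.} We prove the two propositions. The description of $L^{a,b}$ as a lens space bundle and the $\rho$-invariant argument for Proposition \ref{rho} are Ottenburger's \cite{Ot-11a,Ot-11b}; we include the short calculation. Changing a clutching function by a loop that is trivial among homotopy equivalences is a classical device. The closest precedent for Proposition \ref{equiv} known to us is due to D. Crowley and C. Escher \cite{CE-03}, who construct a sequence of fibre homotopy equivalences of $S^3$-bundles over $S^4$ whose normal invariants grow linearly in a finite cyclic group.

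\section{Souls of codimension two}
Let $r=\gcd(a,b)$. As $H^1(B;\Z)=0$, the Gysin sequence gives
\begin{equation}\label{gysin}
H^2(L^{a,b};\Z)=H^2(B;\Z)/\Z(ax+by).
\end{equation}
In particular every complex line bundle over $L^{a,b}$ is pulled back from $B$.

\begin{lem}\label{metric}
If $\xi$ is any complex line bundle over $L^{a,b}$, then its total space has a complete metric of nonnegative sectional curvature for which the zero section is a soul.
\end{lem}
\textbf{Proof.} The product of two Hopf bundles is a principal $T^2$-bundle $P=S^3\times S^3\to B$, and every class in $H^2(B;\Z)$ is the Chern class of the bundle associated to a character of $T^2$. If $K$ is the kernel of the character belonging to $ax+by$, then $L^{a,b}=P/K$. By (\ref{gysin}) the total space of $\xi$ is $(P\times\C)/K$, where $K$ acts on $\C$ through some character $\psi$. The action is free and isometric for the product of the round and flat metrics. So the quotient is complete, and it is nonnegatively curved by O'Neill's formula.

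Since $P$ is compact, the rays starting at $[u_0,0]$ are the curves $t\mapsto[u_0,te]$ with $|e|=1$. The Busemann function of such a ray is $[u,w]\mapsto\max_{\kappa\in K}\langle w,\psi(\kappa)e\rangle$, and the supremum over $e$ is $|w|$. The minimum set of this supremum is the zero section. As it has no boundary, it is the soul produced by the construction of \cite{CG-72}.\hfill$\square$

\begin{lem}\label{pi}
If $c_1(\xi)$ is primitive, then $\pi_1(S(\xi))\to\pi_1(D(\xi))$ is an isomorphism.
\end{lem}
\textbf{Proof.} Let $c_1(\xi)$ be the pullback of $cx+dy$. By (\ref{gysin}) the map $cx+dy\mapsto(ad-bc)/r$ identifies $H^2(L^{a,b};\Z)/\mathrm{torsion}$ with $\Z$. Thus primitivity means $|ad-bc|=r$. Now $S(\xi)$ is the principal $T^2$-bundle over $B$ with Chern classes $ax+by$ and $cx+dy$. Its homotopy sequence shows that $\pi_1(S(\xi))$ has order $|ad-bc|=r$. This group maps onto $\pi_1(D(\xi))=\Z/r$ because the fibre of $S(\xi)\to L^{a,b}$ is connected. Hence the map is bijective.\hfill$\square$
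\\\\
We need the following standard consequence of Wall's $\pi$-$\pi$ theorem and the $s$-cobordism theorem \cite[Theorem 3.3 and Ch. 10]{W-99}.
\begin{quote}
\textit{Let $X,X'$ be compact connected smooth manifolds of dimension at least six. Assume that $\partial X$ is connected and that $\pi_1(\partial X)\to\pi_1(X)$ is an isomorphism. Then a simple homotopy equivalence $(X',\partial X')\to(X,\partial X)$ with trivial normal invariant in $[X,G/O]$ is homotopic to a diffeomorphism.}
\end{quote}
\textbf{Proof of Theorem \ref{main}.} Take $f$ from Proposition \ref{equiv}. By (i) there is a normal cobordism from $f$ to the identity of $L^{a,b}$. Pulling back $D(\xi)$ over it gives a normal cobordism from $\hat f$ to the identity of $D(\xi)$, so $\hat f$ has trivial normal invariant. By (ii) and Lemma \ref{pi} the quoted result applies to $\hat f$, and the 7-manifolds $D(f^*\xi)$ and $D(\xi)$ are diffeomorphic. Passing to interiors, the total spaces of $f^*\xi$ and $\xi$ are diffeomorphic. Lemma \ref{metric}, applied to $f^*\xi$, now provides the metric with soul $L^{a,b+4a^3n}$. The last assertion follows from Proposition \ref{rho}.\hfill$\square$

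\section{Topology of the souls}
We regard $S^3$ as the group of unit quaternions and $S^1$ as the subgroup of unit complex numbers. Let $F$ be the lens space obtained by dividing $S^3$ by left multiplication with the $a$-th roots of unity. Write $\Map(F,Y)$ for the space of maps from $F$ to $Y$, based at the constant map.

\begin{lem}\label{finite}
The groups $\pi_1\Map(F,S^3)$ and $\pi_2\Map(F,G/O)$ are finite of order dividing $2a$.
\end{lem}
\textbf{Proof.} Let $Y$ be simply connected and $m\geq1$. Filter $\pi_m\Map(F,Y)$ by the kernels of restriction to the skeleta of $F$. By obstruction theory the successive quotients are subquotients of $H^i(F;\pi_{m+i}(Y))$, $0\leq i\leq3$. The low homotopy groups of $S^3$ and $G/O$ (for the latter see \cite[Section 9.2]{R-02}) give the following values for $i=0,1,2,3$:
\[
\begin{array}{c|c|c}
(Y,m)&\pi_{m+i}(Y)&H^i(F;\pi_{m+i}(Y))\\ \hline
(S^3,1)&0,\ 0,\ \Z,\ \Z/2&0,\ 0,\ \Z/a,\ \Z/2\\
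(G/O,2)&\Z/2,\ 0,\ \Z,\ 0&\Z/2,\ 0,\ \Z/a,\ 0
\end{array}
\]
In both rows the orders in the last column multiply to $2a$.\hfill$\square$

\begin{lem}\label{twist}
The diffeomorphism $\tau([v],z)=([z^{2a}v],z)$ of $F\times S^1$ extends to a smooth self-map $h$ of $F\times D^2$ which is homotopic to the identity (the homotopy need not preserve the boundary).
\end{lem}
\textbf{Proof.} For $z\in S^1$ the formula $[v]\mapsto v^{-1}zv$ defines a map $F\to S^3$, because $z$ commutes with the roots of unity. As $z$ varies we get a based loop in $\Map(F,S^3)$, whose $2a$-th power is null-homotopic by Lemma \ref{finite}. So there is a smooth map $\Phi:F\times D^2\to S^3$ with $\Phi([v],z)=v^{-1}z^{2a}v$ for $|z|=1$. Put
\[h([v],z)=\big([v\,\Phi([v],z)],\,z\big).\]
This is well defined since left and right multiplications commute, and it equals $\tau$ on the boundary. Replacing $\Phi([v],z)$ by $\Phi([v],1+t(z-1))$, $0\leq t\leq1$, gives a homotopy from the identity to $h$.\hfill$\square$
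\\\\
We choose $\Phi$ independent of $|z|$ near the boundary, so that the maps glued from $h$ below are smooth. Two general facts about gluing will be used.
\begin{itemize}
\item[(A)] Suppose a map $X_1'\cup X_2'\to X_1\cup X_2$ of finite complexes restricts to simple homotopy equivalences $X_1'\to X_1$, $X_2'\to X_2$ and $X_1'\cap X_2'\to X_1\cap X_2$. Then it is a simple homotopy equivalence \cite[(23.1)]{C-73}.
\item[(B)] A simple homotopy equivalence to a compact manifold $M_1$ that is a diffeomorphism on the boundary has a normal invariant in $[M_1/\partial M_1,G/O]$. If $M_1$ is a codimension zero submanifold of a closed manifold $M$ and the equivalence is extended by the identity of the complement, then the normal invariant of the extension is the pullback of this class under the collapse $M\to M_1/\partial M_1$ (\cite[Ch. 10]{W-99}, see also \cite[Section 2]{BKS-15}).
\end{itemize}
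\textbf{Proof of Proposition \ref{equiv}.} \textit{The map.} The Hopf fibration makes $F$ a principal circle bundle over $S^2$ with Chern number $a$, on which $z^a\in S^1$ acts by $[v]\mapsto[zv]$. So if $\Delta$ is a closed disc in the second factor of $B$, the part of $L=L^{a,b}$ over $S^2\times\Delta$ is isomorphic to the principal bundle $F\times\Delta$.

Put $k=2an$ and choose disjoint discs $\Delta_1,\dots,\Delta_k$ in the interior of $\Delta$, all parametrized by $D^2$ with the same orientation. Let $C\subset L$ be the complement of the interiors of the pieces $F\times\Delta_j$. Form $L'$ from $C$ by gluing back $k$ copies of $F\times D^2$ with the attaching map $\tau$. Define $f:L'\to L$ to be the identity on $C$ and $h$ on each copy of $F\times D^2$. By Lemma \ref{twist} and (A) it is a simple homotopy equivalence.

Over $S^2\times\{z\}$ the map $\tau$ is the action of $z^{2a^2}$. Hence $L'$ is again a principal circle bundle over $B$. Each regluing leaves the Chern number on the first factor unchanged and changes that on the second by $\pm2a^2$. The sign depends only on the common orientation of the discs, which we choose to make it positive. Thus $L'=L^{a,b+2a^2k}=L^{a,b+4a^3n}$.
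\\\\
\textit{Property (i).} Let $Q=(F\times D^2)/(F\times S^1)=S^2\wedge F_+$ and let
\[\eta\in[Q,G/O]=\pi_2\Map(F,G/O)\]
be the normal invariant of $h$. By (B) the normal invariant of $f$ is the composite
\[L\longrightarrow Q\longrightarrow\bigvee_{j=1}^kQ\xrightarrow{\ \eta\vee\dots\vee\eta\ }G/O.\]
Here the first arrow collapses the complement of $F\times\Delta$, and the second collapses the complement of the $F\times\Delta_j$. The second arrow is the $k$-fold pinch map of $S^2$ smashed with $F_+$, so the last two arrows compose to $k\eta$. Since $2a$ divides $k$, Lemma \ref{finite} gives $k\eta=0$.
\\\\
\textit{Property (ii).} Let $X$ be either $D(\xi)$ or $S(\xi)$ and consider the bundle map $f^*X\to X$. Over $C$ and over $\partial C$ it is the identity. Over $F\times\Delta_j$ it covers $h$, which is homotopic to the identity. By the covering homotopy theorem it is there homotopic to a bundle isomorphism, and is therefore a simple homotopy equivalence. By (A), $f^*X\to X$ is a simple homotopy equivalence for both choices of $X$.\hfill$\square$
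\\\\
It remains to tell the souls apart. Let $M$ be a closed oriented 5-manifold with finite fundamental group and let $1\neq g\in\pi_1(M)$. Suppose that the universal cover of $M$ bounds a compact oriented smooth manifold $W$ over which the deck action extends. The Atiyah--Singer invariant $\rho(g,M)$ is the difference between the $g$-signature of $W$ and the fixed point term of the $G$-signature formula \cite[Sections 6 and 7]{AS-68}. It does not depend on $W$, it changes sign with the orientation, and it is a topological invariant \cite[Ch. 14B]{W-99}. Consequently $\max_{g\neq1}|\rho(g,M)|$ depends only on the homeomorphism type of $M$.
\\\\
\textbf{Proof of Proposition \ref{rho}.} Put $r=\gcd(a,b)$. Comparing fundamental groups gives $\gcd(a',b')=r$. The universal cover of $L^{a,b}$ is the circle bundle over $B$ with Chern class $e=(ax+by)/r$, and the deck transformations rotate its fibres through multiples of $2\pi/r$. Let $W$ be the associated disc bundle and $g$ the rotation through such an angle $\theta\in(0,2\pi)$.

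The $g$-signature of $W$ vanishes because $H^3(W;\Z)=0$. The fixed set of $g$ is $B$, which has $p_1(B)=0$ and normal Chern class $e$. So the fixed point term is, up to sign, $\langle\coth(e+i\theta/2),[B]\rangle$. The coefficient of $e^2$ in this series is $\cosh(i\theta/2)/\sinh^3(i\theta/2)$, and $\langle e^2,[B]\rangle=2ab/r^2$. Therefore
\[|\rho(g,L^{a,b})|=\frac{2|ab|}{r^2}\cdot\frac{|\cos(\theta/2)|}{\sin^3(\theta/2)},\qquad
\max_{g\neq1}|\rho(g,L^{a,b})|=\frac{2\cos(\pi/r)}{r^2\sin^3(\pi/r)}\,|ab|.\]
For $r\geq3$ the factor in front of $|ab|$ is nonzero, and the claim follows.\hfill$\square$
\\\\
The hypothesis $\gcd(a,b)\geq3$ in Theorem \ref{main} cannot be weakened. If $\pi=\pi_1(L^{a,b})$ has order one or two, then $\mathrm{Wh}(\pi)=0$ and $L_6^s(\pi)$ is finite \cite[Ch. 13A]{W-99}. The set $[L^{a,b},G/O]$ is also finite, as $H^4(L^{a,b};\mathbb{Q})=0$. By the surgery exact sequence the homotopy type of $L^{a,b}$ then contains only finitely many closed smooth manifolds, so there are only finitely many possible souls.

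The souls in Theorem \ref{main} are explicit, but the diffeomorphisms between the total spaces come from the $\pi$-$\pi$ theorem.
\begin{quest}
Can these diffeomorphisms be given by explicit formulas?
\end{quest}

\end{document}
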